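# The optimal error exponents for detecting a weak signal in a quantum channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of distinguishing a noisy quantum channel $\mathcal N_0$ from a nearby channel $\mathcal N_\theta$ in $n$ uses. Under a non-degeneracy condition, we show that the minimal error probability is $\exp\{-(\xi+o(1))n\theta^2\}$ as $\theta\to0$ and $n\theta^2\to\infty$, and we give a single-letter formula for $\xi$. The same constant holds for parallel and for adaptive tests. It can lie strictly between the bounds given by the quantum Fisher information. We obtain the whole trade-off between the two error exponents as well.

We also treat quantum illumination. To leading order in the reflectivity, two-mode squeezed vacuum gives the optimal error exponent at every signal and background brightness, among all entangled probes of given mean energy and all adaptive protocols with a given photon budget.

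## 1 Introduction

The error made in deciding between two hypotheses decays exponentially in the number of samples. Chernoff found the optimal rate for probability distributions in 1952. For quantum states it was found more than fifty years later [1, 2], and it equals $-\log\min_{0\le s\le1}\mathrm{Tr}\,\rho_1^s\rho_0^{1-s}$.

For quantum channels the corresponding problem is open. The experimenter may entangle the inputs, or adapt them to earlier outputs. Adaptation does not change the exponent for classical channels [3], but it does for some quantum channels [4, 5]. The exponent is known for special classes, such as classical-quantum [5] and teleportation covariant channels [6]. In general there are bounds [7, 8] and a criterion for finiteness [9]. More is known when only one of the two errors has to decay exponentially [10, 11].

In this paper we solve the problem for weak signals, that is, to leading order for two nearby members $\mathcal N_0,\mathcal N_\theta$ of a smooth family. This is the usual situation in sensing. The related problem of *estimating* $\theta$ is governed by the asymptotic Fisher information per use $F$, which has a single-letter formula and is not increased by adaptation [12–15]. Bounds for *testing* by the same methods are given in [16]. However, $F$ locates the error exponent only up to a factor of two. Repeating a good estimation probe gives $\theta^2F/8$, while the argument of [8] excludes only exponents above $\theta^2F/4$.

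**Outline of main results.**

**(A) The optimal exponents.** We introduce a function $\psi(s)$, obtained by averaging a quadratic minimization problem for one use of the channel over a Beta distribution. It determines which pairs of error exponents are achievable (Theorem 2.1). The Chernoff exponent is $\theta^2\psi(1/2)+o(\theta^2)$ (Corollary 2.2). For a depolarized qubit rotation we evaluate it in closed form and find that neither Fisher bound is attained (Proposition 2.3).

**(B) Parallel tests suffice.** The optimal probe purifies a narrow Gaussian mixture of tensor powers. We analyze it by complex interpolation, followed by a contour shift in the mixing variable. Purified mixtures of tensor powers appear in [17], and interpolation was applied to Rényi divergences in [18].

**(C) Adaptation does not help.** As in [8] (see also [9]), we compare the two hypotheses by inserting an operator on the environments of the channel. A fixed operator cannot do better than $F/4$. We use an analytic family of operators and choose one of its Fourier components for each block of uses. The choice is steered by exponential weights, as in the theory of repeated games [19, 20].

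**(D) Quantum illumination.** Tan et al. [21] showed that two-mode squeezed vacuum improves the detection of a weak reflector in thermal noise. This probe is known to be optimal in an asymmetric setting [22] and, at low reflectivity, among identical independent probes [23, 24]. For the average error and general probes, the bound of Nair and Gu [25] is sharp only for dim signals. Theorem 2.4 gives the sharp bound at every brightness and includes adaptive protocols.

Our results concern the leading order in the signal strength. We do not determine the exponent for two arbitrary fixed channels.

## 2 Setup and main results

### 2.1 Channels and tests

Let $V_\theta:\mathcal H_A\to\mathcal H_B\otimes\mathcal H_E$ be a smooth family of isometries between finite-dimensional spaces, and let
$$\mathcal N_\theta(\rho)=\mathrm{Tr}_E\,V_\theta\rho V_\theta^*.$$
We write $V,V',V''$ for the value and the derivatives at $\theta=0$, and we omit identity factors in tensor products. For an operator $G$ on $\mathcal H_E$, set
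$$\mathcal E_\theta(G)=V^*GV_\theta,\qquad \mathcal E=\mathcal E_0,\qquad \mathcal S_\theta=\mathrm{Ran}\,\mathcal E_\theta .$$
In terms of Kraus operators, $\mathcal S_\theta=\mathrm{span}\{K_i(0)^*K_j(\theta)\}$. We assume:

- **(H1)** The Kraus operators $K_j(0)$ are linearly independent.
- **(H2)** For $\theta$ near zero, $\mathcal S_\theta$ contains $\mathbb 1$ and has constant dimension.

Condition (H1) can be arranged whenever the Kraus rank is constant. Condition (H2) holds if $\mathcal S_\theta\subseteq\mathcal S_0$, and in particular if $\mathcal S_0$ consists of all matrices. It therefore covers every smooth family through a channel of full Kraus rank. It also covers unitary signals followed by depolarization, erasure or amplitude damping, and phase rotations with dephasing. It excludes families with Heisenberg scaling.

An *adaptive test* uses the unknown channel $n$ times. Between uses it applies arbitrary channels to the output and a quantum memory, and at the end it makes a binary measurement. In a *parallel test* all inputs are prepared at the start, jointly with the memory. We denote by $\alpha$ the probability of deciding for $\mathcal N_\theta$ when $\mathcal N_0$ is true, and by $\beta$ that of the opposite error.

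### 2.2 The optimal exponents

By (H2), $\mathcal S_\theta$ is continuous in $\theta$. Hence $V^*V'=\lim_{\theta\to0}\theta^{-1}(\mathcal E_\theta(\mathbb 1)-\mathbb 1)$ lies in $\mathcal S_0$, and the affine space
$$\mathcal G=\{g\in\mathcal B(\mathcal H_E):\ V^*(gV+V')=0\}$$
is not empty. Writing $|X|^2=X^*X$, we put
$$A_0(g)=|gV+V'|^2,\qquad A_1(g)=|g^*V-V'|^2 .$$
Since $V^*V'$ is anti-Hermitian, the map $g\mapsto-g^*$ preserves $\mathcal G$. It exchanges $A_0$ and $A_1$.

For a density matrix $\sigma>0$ on $\mathcal H_A$ and $0\le t\le1$, define
$$q_\sigma(t)=\min_{g\in\mathcal G}\mathrm{Tr}\,\sigma\big[(1-t)A_0(g)+tA_1(g)\big].\tag{2.1}$$
Let $d\nu_s(t)=\pi^{-1}\sin(\pi s)\,t^{s-1}(1-t)^{-s}dt$ for $0<s<1$, and let $\nu_0=\delta_0$, $\nu_1=\delta_1$. This is a probability measure on $[0,1]$ with mean $s$. Set
$$\psi_\sigma(s)=\int q_\sigma\,d\nu_s,\qquad \psi(s)=\sup_{\sigma>0}\psi_\sigma(s).$$

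**Theorem 2.1 (Optimal error exponents).** *Assume (H1) and (H2), and let $a,b\ge0$.*

**(1)** *Suppose that $(1-s)a+sb<\psi(s)$ for some $s\in(0,1)$. Then there are $C,\theta_0>0$ such that for all $|\theta|\le\theta_0$ and all $n$, some parallel test satisfies*
$$e^{an\theta^2}\alpha+e^{bn\theta^2}\beta\le C .$$

**(2)** *Suppose that $(1-s)a+sb>\psi(s)$ for all $s\in[0,1]$. Then there are $c,\theta_0>0$ such that for all $|\theta|\le\theta_0$ and all $n$, every adaptive test satisfies*
$$e^{an\theta^2}\alpha+e^{bn\theta^2}\beta\ge c .$$

*Remark.* Each $\psi_\sigma$ is continuous, so $\psi$ is lower semicontinuous. If $(a,b)$ fails the hypothesis of (1), then $(a+\epsilon,b+\epsilon)$ satisfies that of (2) for every $\epsilon>0$. The theorem thus identifies the achievable region up to its boundary.

**Corollary 2.2 (Chernoff exponent).** *Let $P_n(\theta)$ be the infimum of $(\alpha+\beta)/2$ over parallel tests, or over adaptive tests. In both cases, as $\theta\to0$ and $n\theta^2\to\infty$,*
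$$-\frac{\log P_n(\theta)}{n\theta^2}\ \longrightarrow\ \xi:=\psi(\tfrac12)=\sup_{\sigma>0}\int_0^1\frac{q_\sigma(t)\,dt}{\pi\sqrt{t(1-t)}} .$$

No other relation between $n$ and $\theta$ is required. In particular, one may let $n\to\infty$ first.

The asymptotic Fisher information of [12–15] is, in our notation,
$$F=4\min\{\|A_0(g)\|:\ g\in\mathcal G,\ g^*=-g\}.$$

**Proposition 2.3 (Comparison with the Fisher information).** *We have $F/8\le\xi\le F/4$. For the qubit channels*
$$\mathcal N_\theta(\rho)=\lambda\,e^{-i\theta Z/2}\rho\, e^{i\theta Z/2}+(1-\lambda)\mathbb 1/2,\qquad 0<\lambda<1,$$
*we have*
$$\xi=\frac{F}{4(1+c)},\qquad F=\frac{2\lambda^2}{(1-\lambda)(1+2\lambda)},\qquad c=\sqrt{\frac{1+3\lambda}{(1+\lambda)(1+2\lambda)}} .$$

In this example both inequalities are strict. Moreover $\xi\to\infty$ as $\lambda\to1$. Identical independent probes cannot exceed the noiseless value $1/4$, even if each is entangled with its own reference system.

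### 2.3 Quantum illumination

A signal mode is sent to a region that may contain a target of reflectivity $\kappa$. The channel maps the coherent state of amplitude $w$ to a thermal state with $N_B$ photons, displaced by $\sqrt\kappa\,w$. The absence of the target corresponds to $\kappa=0$. We consider two classes of tests with $n$ signal modes:

- **(P)** parallel tests, with arbitrary idler systems, whose mean total number of signal photons is at most $nN_S$;
- **(A)** adaptive tests that emit at most $nN_S$ photons.

The condition in (A) means the following. If the photon number of every signal mode is measured as it leaves, the total is at most $nN_S$ with certainty, whatever states are returned.

Put $c_S=N_S/(N_S+1)$, $c_B=N_B/(N_B+1)$ and
$$\xi_{\rm QI}=\frac{N_S}{(N_B+1)(1+\sqrt{c_Sc_B})^2}.$$

**Theorem 2.4 (Optimality of two-mode squeezed vacuum).** *Let $N_S,N_B>0$. There are $C,\kappa_0>0$ such that for $\kappa\le\kappa_0$ and all $n$, every test in (P) or (A) satisfies*
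$$\frac{\alpha+\beta}2\ \ge\ \frac{e^{-n\kappa\xi_{\rm QI}-Cn\kappa^2}}{C(1+n\kappa)} .\tag{2.2}$$
*In both classes the optimal error exponent per mode is $\kappa\xi_{\rm QI}+o(\kappa)$. It is attained by two-mode squeezed vacua, truncated in the case (A).*

The bound of [25] for the class (P) is $\kappa N_S/(N_B+1)+O(\kappa^2)$. Theorem 2.4 lowers it by the factor $(1+\sqrt{c_Sc_B})^2$, which tends to $4$ for bright signal and background.

## 3 Proofs

### 3.1 An extremal problem on the strip

Let $\Sigma=\{0\le\mathrm{Re}\,z\le1\}$ and write $y=\mathrm{Im}\,z$. For $s\in[0,1]$ let $\mu_s$ be the harmonic measure on $\partial\Sigma$ seen from $s$. It has exponential tails. If $f$ is entire and polynomially bounded on $\Sigma$, then
$$f(s)=\int f\,d\mu_s,\qquad \log|f(s)|\le\int\log|f|\,d\mu_s .\tag{3.1}$$
An *exponential polynomial* is a finite sum of terms $z^pe^{\omega z}M$, with $p\in\mathbb N_0$, $\omega\in\mathbb R$ and $M$ a matrix. It is polynomially bounded in every vertical strip. For matrices we write $\mathrm{Re}\,M=(M+M^*)/2$.

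**Lemma 3.1.** *Let $u_0(y),u_1(y)$ be finite sums of terms $y^pe^{i\omega y}M$, with Hermitian values in a $*$-invariant space $\mathcal T$ of matrices. There is a $\mathcal T$-valued exponential polynomial $u$ with $\mathrm{Re}\,u(j+iy)=u_j(y)$ for $j=0,1$.*

**Proof.** Using a Hermitian basis of $\mathcal T$, we reduce to scalars. Let $z=x+iy$. For $\omega\ne0$, the part of top degree in $y$ of $\mathrm{Re}[(-iz)^p(c_1e^{\omega z}+\bar c_2e^{-\omega z})]$ is
$$y^p\,\mathrm{Re}[(c_1e^{\omega x}+c_2e^{-\omega x})e^{i\omega y}].$$
Its coefficients at $x=0$ and $x=1$ can be prescribed freely. For $\omega=0$ we use $\mathrm{Re}(-iz)^p$ and $\mathrm{Re}[i(-iz)^{p+1}]$, whose top parts are $y^p$ and $(p+1)xy^p$. The claim follows by induction on the degree. $\square$

Fix $\sigma>0$. Let $\mathcal C(\rho)=\mathrm{Tr}_B\,V\rho V^*$, so that $\mathrm{Tr}\,g\,\mathcal C(\rho)=\mathrm{Tr}\,\rho\,\mathcal E(g)$. Put
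$$\varrho=\mathcal C(\sigma),\qquad Y=\mathrm{Tr}_B\,V'\sigma V^*,\qquad \Theta=\mathrm{Tr}\,\sigma|V'|^2,\qquad \phi_j(g)=\mathrm{Tr}\,\sigma A_j(g).$$
By (H1) we have $\varrho>0$. Expanding the squares gives
$$\phi_0(g)=\mathrm{Tr}\,g\varrho g^*+2\mathrm{Re}\,\mathrm{Tr}\,gY^*+\Theta,\qquad \phi_1(g)=\mathrm{Tr}\,g^*\varrho g-2\mathrm{Re}\,\mathrm{Tr}\,gY+\Theta .\tag{3.2}$$

**Lemma 3.2.** *Let $s\in[0,1]$.*

**(1)** *There is a $\mathcal G$-valued exponential polynomial $g_z$ with*
$$\int\phi_{\mathrm{Re}\,z}(g_z)\,d\mu_s(z)=\psi_\sigma(s).$$

**(2)** *For this $g_z$ there are a traceless exponential polynomial $D_z$ and traceless Hermitian matrices $h_*$ and $h_z$, $z\in\partial\Sigma$, with $h_z$ continuous, such that $D_s=i\,\mathcal C(h_*)$ and*
$$D_z-\mathcal C(h_z)=\Delta_z:=\begin{cases}\varrho g_z^*+Y^*,&\mathrm{Re}\,z=0,\\ g_z^*\varrho-Y,&\mathrm{Re}\,z=1.\end{cases}\tag{3.3}$$

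**Proof.** (1) The forms $\mathrm{Tr}\,k^*\varrho k$ and $\mathrm{Tr}\,k\varrho k^*$ are positive definite on $\ker\mathcal E$. Choose a basis $e_j$ that is orthonormal for the first and orthogonal for the second, and let $x_j=\mathrm{Tr}\,e_j\varrho e_j^*>0$.

Let $g^{(0)},g^{(1)}$ minimize $\phi_0,\phi_1$ on $\mathcal G$. By symmetry the two minima have a common value $\phi_{\min}$. Write $g^{(1)}-g^{(0)}=\sum d_je_j$. For $g=g^{(0)}+\sum d_jf_je_j$ we have
$$\phi_0(g)=\phi_{\min}+\sum|d_j|^2x_j|f_j|^2,\qquad \phi_1(g)=\phi_{\min}+\sum|d_j|^2|f_j-1|^2 .$$
Components along an $e_j$ with $d_j=0$ only increase both expressions. Therefore
$$q_\sigma(t)=\phi_{\min}+\sum_j|d_j|^2\frac{x_j\,t(1-t)}{(1-t)x_j+t}.\tag{3.4}$$
The Beta integral $\int((1-t)x+t)^{-1}d\nu_s=x^{s-1}$ and polynomial division give
$$\psi_\sigma(s)=\phi_{\min}+\sum_j|d_j|^2\,\frac{x_j\,(1+s(x_j-1)-x_j^s)}{(x_j-1)^2}.\tag{3.5}$$
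Here and below, expressions at $x_j=1$ are understood as limits.

Define $g_z$ by the choice
$$f_j(z)=\frac{x_j^{(s+z)/2}-1}{x_j-1}.$$
Both $x_j|f_j|^2$ on $\mathrm{Re}\,z=0$ and $|f_j-1|^2$ on $\mathrm{Re}\,z=1$ equal the real part of
$$x_j\big(x_j^s+1+(x_j-1)z-2x_j^{(s+z)/2}\big)/(x_j-1)^2 .$$
Evaluating at $z=s$ and using (3.1) and (3.5) proves (1).

(2) By (3.2), the derivative of $\phi_{\mathrm{Re}\,z}$ at $g_z$ in the direction $k$ is $2\mathrm{Re}\,\mathrm{Tr}\,k\Delta_z$. Hence $\mathrm{Tr}\,e_j\Delta_z$ equals $x_j\overline{d_jf_j}$ on the left line and $\overline{d_j(f_j-1)}$ on the right line. Both are restrictions of the same entire function
$$\varphi_j(z)=\bar d_j\,x_j\,\frac{x_j^{(s-z)/2}-1}{x_j-1},$$
which vanishes at $z=s$. Also $\mathrm{Tr}\,\Delta_z=0$, because $g_z$ and $-g_z^*$ lie in $\mathcal G$.

Choose matrices $E_j$ with $\mathrm{Tr}\,e_iE_j=\delta_{ij}$. Since $\mathrm{Tr}\,e_i\varrho=0$, we may subtract multiples of $\varrho$ to make them traceless. The matrix $\Delta_z-\sum\varphi_j(z)E_j$ annihilates $\ker\mathcal E$ under the trace pairing. It therefore equals $\mathcal C(p_z)$, where the traceless matrix $p_z$ is obtained from a fixed linear right inverse of $\mathcal C$.

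By Lemma 3.1 there is a traceless exponential polynomial $\tilde p_z$ that has the same anti-Hermitian part as $p_z$ on $\partial\Sigma$. After adding a Hermitian constant, we have $\tilde p_s=ih_*$ with $h_*$ Hermitian. Take $D_z=\sum\varphi_j(z)E_j+\mathcal C(\tilde p_z)$ and $h_z=\tilde p_z-p_z$. $\square$

### 3.2 Proof of Theorem 2.1 (1)

Put $L=n\theta^2$. We may assume $L\ge1$, since otherwise the claim is trivial. Choose $s$, $\sigma>0$ and $\epsilon>0$ with $(1-s)a+sb\le\psi_\sigma(s)-2\epsilon$.

We use the inequality of [1]: for $A,B\ge0$,
$$\min_{0\le T\le\mathbb 1}\big[\mathrm{Tr}\,AT+\mathrm{Tr}\,B(\mathbb 1-T)\big]\le\mathrm{Tr}\,A^{1-s}B^s .\tag{3.6}$$
Apply it to $A=e^{aL}\rho_0$ and $B=e^{bL}\rho_1$, where $\rho_0,\rho_1$ are the two output states. It then suffices to find a probe for which
$$Q:=\mathrm{Tr}\,\rho_1^s\rho_0^{1-s}\le Ce^{-L(\psi_\sigma(s)-2\epsilon)} .\tag{3.7}$$

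**The probe.** Let $h$ range over the traceless Hermitian matrices on $\mathcal H_A$, with Hilbert–Schmidt norm $|h|$. Put $\sigma_h=\sigma+\theta h$, and let $w(h)$ be the probability density proportional to $e^{-\delta L|h|^2}$. Both extend analytically to complex $h$. We use a purification of
$$c_R^{-1}\int_{|h|\le2R}w(h)\,\sigma_h^{\otimes n}\,dh,\qquad c_R=\int_{|h|\le2R}w(h)\,dh .$$
The parameters $\delta$, $R$ and $\theta_0$ will be chosen in this order. For small $\theta_0$, all the $\sigma_h$ in the integral are positive definite.

Let $\Psi_0,\Psi_1$ be the vectors obtained by applying $V^{\otimes n}$ and $V_\theta^{\otimes n}$ to the probe. View $\Psi_j$ as a matrix $M_j$ whose column index belongs to $\mathcal H_E^{\otimes n}$. Then $\rho_j=M_jM_j^*$, and an operator $G$ on $\mathcal H_E^{\otimes n}$ acts by $M_j\mapsto M_jG^T$. Taking powers on the supports, define
$$G_z^T=M_1^*\,\rho_1^{(s+z)/2-1}\rho_0^{-(s+z)/2}M_0 .$$
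This function is entire and bounded on $\Sigma$. Multiplying out gives
$$\langle\Psi_0,G_s\Psi_1\rangle=\|G_{iy}\Psi_1\|^2=\|G_{1+iy}^*\Psi_0\|^2=Q .\tag{3.8}$$

Let $\mathcal C_\theta(\rho)=\mathrm{Tr}_B\,V_\theta\rho V_\theta^*$ and $\gamma_\theta(\rho)=\mathrm{Tr}_B\,V_\theta\rho V^*$. Put
$$J(h)=\mathrm{Tr}\,G_s\gamma_\theta(\sigma_h)^{\otimes n},\qquad S_z(h)^2=\begin{cases}\mathrm{Tr}\,G_z\,\mathcal C_\theta(\sigma_h)^{\otimes n}G_z^*,&\mathrm{Re}\,z=0,\\ \mathrm{Tr}\,G_z^*\,\mathcal C(\sigma_h)^{\otimes n}G_z,&\mathrm{Re}\,z=1.\end{cases}$$
Then (3.8) reads
$$\int_{|h|\le2R}wJ\,dh=\int_{|h|\le2R}wS_z^2\,dh=c_RQ .\tag{3.9}$$

**Interpolation.** For a matrix $\Gamma$ on $\mathcal H_E$, let $\chi_z(\Gamma,h)$ denote $\mathrm{Tr}\,\Gamma^*\mathcal C_\theta(\sigma_h)^{-1}\Gamma$ on the left line and $\mathrm{Tr}\,\Gamma\,\mathcal C(\sigma_h)^{-1}\Gamma^*$ on the right line. By the Cauchy–Schwarz inequality,
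$$|\mathrm{Tr}\,G_z\Gamma^{\otimes n}|\le S_z(h)\,\chi_z(\Gamma,h)^{n/2}.\tag{3.10}$$
To expand $\chi_z$ we use the identity
$$\mathrm{Tr}\,\Gamma^*\rho^{-1}\Gamma=\mathrm{Tr}\,(\Gamma-\rho)^*\rho^{-1}(\Gamma-\rho)+2\mathrm{Re}\,\mathrm{Tr}\,\Gamma-1,\tag{3.11}$$
valid for density matrices $\rho>0$, and the same identity for $\Gamma^*$.

With the objects of Lemma 3.2, take
$$\Gamma_z=\gamma_\theta(\sigma_{h+ih_*})+\theta(D_z-D_s).$$
By (3.3),
$$\begin{aligned}\Gamma_z-\mathcal C_\theta(\sigma_{h+h_z})&=\theta\varrho g_z^*+O(\theta^2)&&(\mathrm{Re}\,z=0),\\ \Gamma_z-\mathcal C(\sigma_{h+h_z})&=\theta g_z^*\varrho+O(\theta^2)&&(\mathrm{Re}\,z=1).\end{aligned}$$
Since $\mathrm{Re}\,V^*V''=-|V'|^2$ and $\mathrm{Tr}\,g_sD_s=-i\,\mathrm{Tr}\,h_*V^*V'$, we also have
$$2\mathrm{Re}\,\mathrm{Tr}\,\Gamma_z-1=1-\theta^2\big(\Theta+2\mathrm{Re}\,\mathrm{Tr}\,g_sD_s\big)+O(\theta^3).$$
The number $\mathrm{Tr}\,g_z\mathcal C(h_z)=-\mathrm{Tr}\,h_zV^*V'$ is imaginary, so $\mathrm{Re}\,\mathrm{Tr}\,g_z\Delta_z=\mathrm{Re}\,\mathrm{Tr}\,g_zD_z$. Together with (3.2) and (3.11), these relations give
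$$\chi_z(\Gamma_z,h+h_z)=1+\theta^2\big[-\phi_{\mathrm{Re}\,z}(g_z)+2\mathrm{Re}\,\mathrm{Tr}(g_zD_z-g_sD_s)\big]+O(\theta^3),$$
uniformly for bounded $h$ and $z$. By (3.1) and Lemma 3.2, the bracket has $\mu_s$-integral $-\psi_\sigma(s)$.

We cut off the shifts $h_z$ by setting $k_z=h_z$ for $|y|\le y_0$ and $k_z=0$ otherwise. By (3.11), $\chi_z(\Gamma_z,h)\le1+\theta^2p(y)$ for a fixed polynomial $p$, provided that $|h|\le2R$ and $\theta$ is small depending on $R$. We can thus fix $y_0$, independently of $R$, so that for small $\theta$,
$$\int\log\chi_z(\Gamma_z,h+k_z)\,d\mu_s\le-\theta^2(\psi_\sigma(s)-\epsilon).$$
Let $K=\max\{1,|h_*|,\sup_z|k_z|\}$ and $R\ge K$. Apply (3.1) to $\mathrm{Tr}\,G_z\Gamma_z^{\otimes n}$, and then use (3.10) and Jensen's inequality. For $|h|\le R$ this yields
$$|J(h+ih_*)|\le e^{-L(\psi_\sigma(s)-\epsilon)/2}\int S_z(h+k_z)\,d\mu_s .\tag{3.12}$$

The same argument applies to the constant family $\Gamma_z=\gamma_\theta(\sigma_{h+i\tau h_*})$, with no shift. For $|h|\le2R$ and $0\le\tau\le1$ it gives
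$$|J(h+i\tau h_*)|\le e^{C_0L}\int S_z(h)\,d\mu_s .\tag{3.13}$$
Here $C_0$ does not depend on $R$ or $\delta$, because the coefficient of $\theta^2$ in (3.11) does not depend on $h$.

**Contour shift.** Let $\tau(h)=\min\{1,2-|h|/R\}$. Cauchy's theorem on each line parallel to $h_*$ turns (3.9) into
$$c_RQ=\int_{|h|\le2R}(wJ)\big(h+i\tau(h)h_*\big)\big(1+i\,\partial_{h_*}\tau(h)\big)\,dh .$$
The last factor has modulus at most $2$. For $|k|\le K$ and $0\le\tau\le1$, the Gaussian satisfies
$$|w(h+i\tau h_*)|\le e^{\delta LK^2}w(h),\qquad \int\frac{w(h)^2}{w(h+k)}\,dh\le e^{2\delta LK^2},\qquad \int_{|h|\ge R}w\,dh\le Ce^{-\delta LR^2/2}.$$
Use (3.12) for $|h|\le R$ and (3.13) elsewhere. The Cauchy–Schwarz inequality in $h$ and (3.9) then give
$$c_RQ\le2e^{\delta LK^2}\Big[e^{-L(\psi_\sigma(s)-\epsilon)/2+\delta LK^2}+Ce^{C_0L-\delta LR^2/4}\Big]Q^{1/2}.$$
Take $\delta=\epsilon/(4K^2)$. Then take $R$ so large that $c_R\ge1/2$ and $\delta R^2/4\ge C_0+\psi_\sigma(s)/2$. This proves (3.7). $\square$

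### 3.3 Proof of Theorem 2.1 (2)

Put $\ell(s)=(1-s)a+sb$ and assume $\theta\ne0$. By keeping all discarded systems in the memory, we may suppose that the test starts from a pure state and applies isometries between the uses. After $k$ uses, let $\Psi_0,\Psi_1$ be the joint vectors of the laboratory and of $\mathcal H_E^{\otimes k}$ under the two hypotheses. For an operator $H$ on $\mathcal H_E^{\otimes k}$, set
$$\langle H\rangle=\langle\Psi_0,H\Psi_1\rangle,\qquad \|H\|_0=\|H\Psi_1\|,\qquad \|H\|_1=\|H^*\Psi_0\| .$$
The isometries of the test do not change these numbers. If $G$ acts on the next copy of $\mathcal H_E$, then
$$\|H\otimes G\|_0\le\|H\|_0\|GV_\theta\|,\qquad \|H\otimes G\|_1\le\|H\|_1\|G^*V\|,\tag{3.14}$$
and $\langle H\otimes G\rangle=\langle H\rangle$ whenever $\mathcal E_\theta(G)=\mathbb 1$. At the end of the test, inserting the final measurement $T+(\mathbb 1-T)$ into $\langle H\rangle$ gives
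$$|\langle H\rangle|\le\sqrt\alpha\,\|H\|_0+\sqrt\beta\,\|H\|_1 .\tag{3.15}$$
We construct an $H$ for which both seminorms are small compared with $|\langle H\rangle|$.

**One use.** For $g\in\mathcal G$ let $B(g)=V^*gV'+\frac12V^*V''$. This is the limit of $\theta^{-2}(\mathcal E_\theta(\mathbb 1+\theta g)-\mathbb 1)$, so it lies in $\mathcal S_0$ by (H2). The space $\mathcal S_0$ is $*$-invariant. It therefore also contains $A_1(g)=\mathcal E(gg^*)-2\mathrm{Re}\,B(g)$ and $A_0(g)=A_1(-g^*)$.

Let $g_z$ be any $\mathcal G$-valued exponential polynomial. Lemma 3.1 gives an $\mathcal S_0$-valued exponential polynomial $u_z$ with $\mathrm{Re}\,u_z=A_{\mathrm{Re}\,z}(g_z)$ on $\partial\Sigma$. Put
$$U_g(s)=\mathrm{Re}\,u_s=\int A_{\mathrm{Re}\,z}(g_z)\,d\mu_s\ \ge0 .$$
The function $\mathrm{Tr}\,\sigma U_g(s)$ is convex in $g$ and affine in $\sigma$, and the density matrices form a compact convex set. The minimax theorem and Lemma 3.2 (1) imply
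$$\inf_g\|U_g(s)\|=\max_\sigma\inf_g\mathrm{Tr}\,\sigma U_g(s)\le\psi(s).$$
Singular $\sigma$ are covered, since for every $r>1$ there is a density matrix $\sigma'>0$ with $\sigma\le r\sigma'$.

By continuity in $s$ and compactness, there are $\epsilon>0$ and finitely many $g$ such that for every $s\in[0,1]$, one of them satisfies $\|U_g(s)\|\le\ell(s)-4\epsilon$. All constants below are therefore uniform in $s$.

Given $s$, take this $g$. Choose an exponential polynomial $\tilde g_z$ with $\mathcal E(\tilde g_z)+B(g_z)=-\frac12(u_z-u_s)$, and set
$$G_z=\mathbb 1+\theta g_z+\theta^2\tilde g_z+r_\theta .$$
Here $r_\theta=O(\theta^3)$ is independent of $z$ and is chosen so that $\mathcal E_\theta(G_s)=\mathbb 1$ exactly. This is possible because the defect is $O(\theta^3)$ and lies in $\mathcal S_\theta$, on which $\mathcal E_\theta$ has a uniformly bounded right inverse by (H2).

We have the identities
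$$|GV_\theta|^2=|GV_\theta-V|^2+2\mathrm{Re}\,\mathcal E_\theta(G)-\mathbb 1,\qquad |G^*V|^2=|G^*V-V_\theta|^2+2\mathrm{Re}\,\mathcal E_\theta(G)-\mathbb 1 .$$
They show that $|G_zV_\theta|^2$ (for $j=0$) and $|G_z^*V|^2$ (for $j=1$) equal
$$\mathbb 1+\theta^2\big[A_j(g_z)-\mathrm{Re}\,u_z+U_g(s)\big]+O\big(|\theta|^3(1+|y|^{N-1})\big),\qquad|\mathrm{Re}\,z|\le5 .\tag{3.16}$$
Here $N$ is a fixed multiple of $4$, so large that the bracket is $O(1+|y|^{N-1})$ as well. On the line $\mathrm{Re}\,z=j$ the bracket equals $U_g(s)$.

**One block.** Let $L_0$ be a large constant, $m=\lceil L_0/\theta^2\rceil$ and $L=m\theta^2$. For small $\theta$ we have $L\in[L_0,2L_0]$. Fix $\delta>0$ so that $-\delta\,\mathrm{Re}(z-s)^N\le\epsilon/2-\delta|y|^N/2$ for $|\mathrm{Re}\,z|\le5$, and put
$$X_z=e^{-\delta L(z-s)^N}G_z^{\otimes m}.$$
By (3.14) and (3.16), for small $\theta$,
$$\|H\otimes X_z\|_j\le\|H\|_j\,e^{-\delta L|y|^N/4}\times\begin{cases}e^{L(\ell(s)/2-\epsilon)},&\mathrm{Re}\,z=j,\\ e^{C_1L},&|\mathrm{Re}\,z|\le5,\end{cases}\tag{3.17}$$
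with $C_1$ independent of $L_0$.

For $v\in\mathbb R$ define
$$\widehat X(v)=\frac1{2\pi}\int_{\mathbb R}X_{x+iy}\,e^{v(x+iy-s)}\,dy .$$
By Cauchy's theorem this does not depend on $x$. We use (3.17) with $x=j$ and with $x=j\pm4$. For $L_0$ large and $C_2=(C_1+\epsilon)/4$, we obtain
$$\|H\otimes\widehat X(v)\|_j\le\|H\|_j\exp\big\{(j-s)v+L(\ell(s)/2-\epsilon)-4(|v|-C_2L)_+\big\}.\tag{3.18}$$

Fourier inversion gives $\int\widehat X(v)\,dv=G_s^{\otimes m}$, and hence $\int\langle H\otimes\widehat X(v)\rangle\,dv=\langle H\rangle$. For $L_0$ large,
$$\int e^{-2(|v|-C_2L)_+}dv=2C_2L+1<e^{\epsilon L/2}.$$
So there is a $v$ with
$$|\langle H\otimes\widehat X(v)\rangle|\ge|\langle H\rangle|\,e^{-\epsilon L/2-2(|v|-C_2L)_+}.\tag{3.19}$$

**Choice of $s$.** We start from $H=1$ and attach one factor $\widehat X(v)$ for each block. We have no control over the $v$ supplied by (3.19), but we may choose $s$ before it. After $k$ blocks, let
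$$p_0=\log\frac{\|H\|_0}{|\langle H\rangle|}-\frac{akL}2,\qquad p_1=\log\frac{\|H\|_1}{|\langle H\rangle|}-\frac{bkL}2,\qquad \Phi=\frac1\eta\log(e^{\eta p_0}+e^{\eta p_1}),$$
where $\eta=2\epsilon/(C_3^2L_0)$ and $C_3=2C_2+|b-a|$. For the next block we take
$$s=\frac{e^{\eta p_1}}{e^{\eta p_0}+e^{\eta p_1}},$$
and then $v$ as in (3.19).

Put $\tilde v=v-L(b-a)/2$ and $d=\epsilon L/2+2(|v|-C_2L)_+$. By (3.18) and (3.19), $p_j$ increases by at most $(j-s)\tilde v-d$. Thus $\Phi$ increases by at most
$$-d+\frac1\eta\log\big[(1-s)e^{-\eta s\tilde v}+se^{\eta(1-s)\tilde v}\big]\le-d+\min\{|\tilde v|,\ \eta\tilde v^2/8\},$$
where we have used Hoeffding's lemma. If $|\tilde v|\ge C_3L$, then $|\tilde v|\le2(|v|-C_2L)\le d$. Otherwise $\eta\tilde v^2/8\le\epsilon L/2\le d$. So $\Phi$ never increases, and $p_0,p_1\le\eta^{-1}\log2$ at all times.

Add fewer than $m$ idle uses to the test, so that it consists of $k$ full blocks. Then $kL\le n\theta^2+2L_0$, and (3.15) gives
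$$\sqrt\alpha\,e^{akL/2}+\sqrt\beta\,e^{bkL/2}\ge2^{-1/\eta}.$$
Since $\eta$ and $L_0$ do not depend on $n$, $\theta$ or the test, the proof is complete. $\square$

### 3.4 Proof of Corollary 2.2

The function $q_\sigma$ is concave and symmetric about $t=1/2$. It is therefore non-increasing in $|t-1/2|$. The symmetrization of $\nu_s$ has the density
$$\sin(\pi s)\cosh\Big((s-\tfrac12)\log\frac t{1-t}\Big)$$
with respect to $\nu_{1/2}$, and this is non-decreasing in $|t-1/2|$. Chebyshev's integral inequality gives $\psi_\sigma(s)\le\psi_\sigma(1/2)$, which extends to $s=0,1$ by continuity. Hence $\max_s\psi(s)=\xi$. Now apply Theorem 2.1 with $a=b=\xi\pm\epsilon$. If $\xi=0$, only part (2) is needed. $\square$

### 3.5 Proof of Proposition 2.3

By convexity and symmetry, the minimum (2.1) at $t=1/2$ is attained at an anti-Hermitian $g$. The minimax theorem then gives $\sup_\sigma q_\sigma(1/2)=F/4$. By (3.4), the function $q_\sigma(t)/(t(1-t))$ is convex, and it is symmetric. Therefore
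$$4t(1-t)\,q_\sigma(\tfrac12)\le q_\sigma(t)\le q_\sigma(\tfrac12).$$
Integration against $\nu_{1/2}$ gives $F/8\le\xi\le F/4$.

In the example, take the Kraus operators $\sqrt{p_j}\,P_je^{-i\theta Z/2}$. Here $P_0=\mathbb 1$, the $P_1,P_2,P_3=Z$ are the Pauli matrices, $p_0=(1+3\lambda)/4$ and $p_1=p_2=p_3=(1-\lambda)/4$. Writing $g=iX$, the constraint becomes
$$\sum_{j,k}\sqrt{p_jp_k}\,X_{jk}P_jP_k=Z/2,$$
and we have $A_0=\mathcal E(X^*X)-\frac14$ and $A_1=\mathcal E(XX^*)-\frac14$.

The function $q_\sigma$ is concave in $\sigma$ and invariant under conjugation of $\sigma$ by Pauli matrices. So $\sigma=\mathbb 1/2$ is optimal. For this $\sigma$, the weight of $|X_{jk}|^2$ in (2.1) is $(1-t)p_k+tp_j$. The Cauchy–Schwarz inequality gives $q_\sigma(t)=\frac14(1/S(t)-1)$, where
$$S(t)=\frac{p_0p_3}{(1-t)p_0+tp_3}+\frac{p_0p_3}{tp_0+(1-t)p_3}+2p_1 .$$
With $F$ and $c$ as in the statement and $4t(1-t)=\sin^2\vartheta$, this simplifies to
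$$q_\sigma(t)=\frac F4\,\frac{\sin^2\vartheta}{c^2+(1-c^2)\sin^2\vartheta}.$$
Integrating against $\nu_{1/2}$ amounts to taking $\vartheta$ uniform. The last fraction then has mean $1/(1+c)$. $\square$

### 3.6 Proof of Theorem 2.4

The analytic family can be written down explicitly in this case. The notation introduced here is local to this subsection.

**Gaussian operators.** Let $q=c_B$, and let $e_w=\sum_jw^j|j\rangle/\sqrt{j!}$ denote the exponential vectors. Let $b$ be the returned mode and $c,d$ two environment modes, with joint vacuum $\Omega$. For complex $u,v,p$ with $|u|^2<1-q$, define an operator on vectors with finitely many signal photons by the generating function
$$W[u,v,p]\,e_w=\sqrt{1-q}\,\exp\big(\sqrt q\,b^*d^*+u\,c^*d^*+w(vb^*+pc^*)\big)\Omega .$$
A Gaussian integration gives $W^*W=P\lambda^{\widehat N}$, where $\widehat N$ is the number operator and
$$P=\frac{1-q}{1-q-|u|^2},\qquad \lambda=|v|^2+|p|^2+\frac{|\sqrt q\,v+\bar up|^2}{1-q-|u|^2}.\tag{3.20}$$
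Put $\eta=\kappa(1-q)$, $\gamma=\sqrt\kappa\,(1-q)$ and $t=\sqrt{1-\eta}$. Then $V_\kappa=W[0,\gamma,t]$ is an isometry. On the coherent input $w$ it leaves $b$ in a thermal state with $N_B$ photons, displaced by $\gamma w/(1-q)=\sqrt\kappa\,w$. So it is a dilation of the channel.

Let $x=1/(c_Sc_B)>1$ and $\omega=\log x$, and set
$$f_1(z)=\frac{x^{1/4+z/2}-1}{x-1},\qquad f_2(z)=1-f_1(1-z),\qquad p=\zeta-\eta f_1f_2 .$$
The entire function $\zeta(z)$ is chosen below and equals $1+O(\eta)$ on $\Sigma$. For $z\in\Sigma$ and small $\kappa$, define
$$W^0_z=W\Big[\frac{\gamma f_1}{\sqrt q},\ \gamma f_2,\ p\Big],\qquad W^1_z=W\Big[\frac{\gamma(\bar f_2-1)}{t\sqrt q},\ \gamma\bar f_1,\ \frac{\bar p}t\Big].$$
For $X=|e_r\rangle\langle e_{r'}|$ on the mode $b$, both $\langle V_0e_w,XW_z^0e_{w'}\rangle$ and $\langle W_z^1e_w,XV_\kappa e_{w'}\rangle$ equal
$$(1-q)\exp\big(p\,\bar ww'+q\,r\bar r'+\gamma f_1\bar wr+\gamma f_2\bar r'w'\big).$$
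These $X$ span a $\sigma$-weakly dense set. Using this and the coherent state resolution of the identity, we obtain, as forms,
$$V_0^*XW_z^0=(W_z^1)^*XV_\kappa\quad\text{for all bounded }X,\qquad V_0^*W_z^0=\zeta^{\widehat N}.\tag{3.21}$$

**Boundary estimates.** By (3.20), up to errors $O(\eta^2)$, the constants belonging to $W_z^0$ and $W_z^1$ are
$$\begin{aligned}P_0&=1+\eta|f_1|^2/q,&\lambda_0&=|\zeta|^2+\eta\big(|f_1|^2/q+|f_2|^2\big),\\ P_1&=1+\eta|f_2-1|^2/q,&\lambda_1&=|\zeta|^2+\eta\big(|f_2-1|^2/q+|f_1-1|^2\big).\end{aligned}$$
Introduce
$$k(z)=\frac1{(x-1)^2}\Big[\sqrt x+1-2x^{1/4}\,\frac{\cosh(\omega(z-\frac12)/2)}{\cosh(\omega/4)}\Big].$$
On the left line, $|f_1|^2=x^{-3/2}|f_2|^2=\mathrm{Re}\,k$. On the right line, $|f_2-1|^2=x^{-3/2}|f_1-1|^2=\mathrm{Re}\,k$. With $\vartheta=1/q+x^{3/2}$, we therefore have on $\mathrm{Re}\,z=j$
$$\log P_j\le\frac\eta q\,\mathrm{Re}\,k+C_0\eta^2,\qquad \log\lambda_j\le2\log|\zeta|+\eta\vartheta\,\mathrm{Re}\,k+C_0\eta^2.\tag{3.22}$$
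The constant $C_0$ is uniform for $|\zeta-1|\le(1+\vartheta\sup_\Sigma|k|)\eta$.

All these functions have period $4\pi i/\omega$. On the line $\mathrm{Re}\,z=\frac12$ the function $k$ is real, with minimum $k(\frac12)=(\sqrt x+1)^{-3}$. The constant $K=1/q+N_S\vartheta=N_Sx(1+\sqrt x)$ satisfies
$$\eta Kk(\tfrac12)=\kappa\xi_{\rm QI}.$$

**The lower bound.** Purify the test, and let $\Psi_0,\Psi_1$ be its final vectors. In the class (P) we may assume that the total photon number is bounded. Indeed, truncation lowers the mean, and $\alpha,\beta$ are continuous in the probe.

Let $\Phi_z^j$ be the vector obtained by running the test with $W_z^j$ in place of the dilation. For an operator $X$ of the laboratory, repeated use of (3.21) gives
$$\varphi_z(X):=m(z)\langle\Psi_0,X\Phi_z^0\rangle=m(z)\langle\Phi_z^1,X\Psi_1\rangle .$$
We choose $\zeta$ and the scalar factor $m$ so that
$$|m(z)|\,\|\Phi^j_z\|\le e^{Cn\eta^2}\quad(\mathrm{Re}\,z=j),\qquad \varphi_z(\mathbb 1)\ge e^{-n\eta Kk(z)/2-Cn\eta^2}\quad(\mathrm{Re}\,z=\tfrac12).\tag{3.23}$$

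In the class (P), take $\zeta=e^{-(\eta\vartheta k+C_0\eta^2)/2}$ and $m=e^{-n\eta k/(2q)}$. Then $\lambda_j\le1$ by (3.22), which gives the first bound. On the middle line we have $0<\zeta<1$. Since $\varphi_z(\mathbb 1)=m\langle\zeta^{\widehat N_{\rm tot}}\rangle$, with the expectation taken in the probe, Jensen's inequality gives the second bound.

In the class (A), take $\zeta=1$ and $m=e^{-n\eta Kk/2}$. Then $\varphi_z(\mathbb 1)=m(z)$ by (3.21), which gives the second bound. For the first, run the test with $W_z^j\tau^{\widehat N}$ in every use. By the photon budget and linearity in the returned states, the resulting vector is a polynomial in $\tau$ of degree at most $nN_S$. Its norm is at most $P_j^{n/2}$ on the circle $|\tau|=\max(1,\lambda_j)^{-1/2}$. The maximum principle outside this circle yields
$$\|\Phi_z^j\|\le P_j^{n/2}\max(1,\lambda_j)^{nN_S/2},$$
and (3.22) completes the proof of (3.23).

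Let $T$ be the final measurement. The average of $\varphi_z(X)$ over one vertical period does not depend on $\mathrm{Re}\,z$, by Cauchy's theorem. We take this average for $T$ on the left line, for $\mathbb 1-T$ on the right line, and for $\mathbb 1$ on the middle line. Since $k(\frac12+iy)\le k(\frac12)+Cy^2$, (3.23) gives
$$\sqrt\alpha+\sqrt\beta\ \ge\ C^{-1}(1+n\kappa)^{-1/2}e^{-n\kappa\xi_{\rm QI}/2-Cn\kappa^2}.$$
This implies (2.2).

**Attainability.** The exponent of two-mode squeezed vacuum is known [21, 24], and we recall the calculation. Without the target, idler and return are in a product $\rho_0$ of thermal states with $N_S$ and $N_B$ photons. With the target, their state $\rho_1$ is a two-mode squeezed product of thermal states. Its photon numbers differ from $N_S,N_B$ by $O(\kappa)$, and its squeezing parameter satisfies
$$r^2=\frac{\kappa N_S(N_S+1)}{(N_S+N_B+1)^2}+O(\kappa^2).$$
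The formula for the overlap of two Gaussian operators gives
$$-\log\mathrm{Tr}\sqrt{\rho_0}\sqrt{\rho_1}=r^2\frac{(1-\sqrt{c_Sc_B})^2}{(1-c_S)(1-c_B)}+O(\kappa^2)=\kappa\xi_{\rm QI}+O(\kappa^2).$$
By (3.6), this exponent is achieved in the class (P).

For the class (A), use a brightness $N_S'<N_S$ and project the probe onto total photon number at most $nN_S$. By Cramér's bound, this changes the errors by at most $Ce^{-cn}$, with $c>0$ independent of $\kappa$. Letting $\kappa\to0$ and then $N_S'\uparrow N_S$ finishes the proof. $\square$
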